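\documentclass[pagesize]{scrartcl}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}[proposition]{Definition}
\newtheorem{thm}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\ensuremath{{\mathcal A}}}
\newcommand{\N}{\ensuremath{{\mathbb N}}}
\newcommand{\R}{\ensuremath{{\mathbb R}}}

\begin{document}
\title{A Pathwise Proof for the Optimality of Threshold Times in Discrete Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christensen and Irle proved that a threshold time solves the optimal stopping
problem for a real-valued Markov process in discrete time if an explicit
function of the first ladder step increases beyond its change of sign. We give
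a short proof of this theorem in its full generality. The expected reward of an
arbitrary stopping time is written as a telescoping sum over the records that
follow it, and the threshold time then wins a comparison on every single path.
Nothing from optimal stopping theory is needed, and the discounted and
undiscounted problems are treated together. The same sum yields their
characterization of the threshold in the monotone case, and their result on
log-concave rewards for random walks follows.
\end{abstract}

\section{The Setting}\label{sec:setup}
Let $(Y_n)_{n\in\N_0}$ be a time-homogeneous Markov process for a filtration
$(\A_n)_{n\in\N_0}$, started in $y$ under $P_y$. Its states form a Borel subset
of $\R$, and all intervals are taken relative to this set. Given a measurable
function $g\geq0$ and $0<\rho\leq1$, the reward for stopping at time $n$ is
\[Z_n=\rho^ng(Y_n).\]
Stopping times are allowed to be infinite. We put $\inf\emptyset=\infty$ and
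$\rho^\infty=0$, also for $\rho=1$, and we let $Y_\infty$ be an extra state at
which all functions vanish. The problem is to find a stopping time attaining
\begin{equation}\label{eq:OSP}
V(y)=\sup_\tau E_yZ_\tau ,
\end{equation}
and $S^*=\{y:V(y)=g(y)\}$ is called the stopping set. We work under the usual
condition
\begin{equation}\tag{Opt}\label{eq:Opt}
E_y\sup_nZ_n<\infty\quad\mbox{and}\quad Z_n\rightarrow0\;\;P_y\mbox{-a.s.}
\qquad\mbox{for all }y.
\end{equation}
The words increasing and decreasing are meant in the weak sense.

Problem \eqref{eq:OSP} is often solved by a threshold time, i.e., by the first
entrance into a half-line. For random walks and particular rewards this was
shown by \cite{DLT} and \cite{NS}. In \cite{Su}, \cite{CST} and \cite{LZ} it is
derived, in continuous time, from a representation of the reward through the
running maximum. For general Markov processes in discrete time,
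\citet[Theorem 5.1]{CI} found a sufficient condition which presupposes no such
representation and only involves the first time the process exceeds its
starting point. The purpose of this note is to prove their theorem in a few
lines.

\section{A Direct Approach}
The proof in \cite{CI} has two stages. First, an auxiliary problem for the
ascending ladder variables is solved by the theorem on monotone case stopping.
This produces a majorant of $g$. Second, the majorant is shown to be excessive,
by a telescoping sum along a further ladder and a computation with an
independent geometric time. The verification principle for excessive majorants
then gives the result. To our knowledge this is the only proof in the
literature. The analogous discrete time theorem for linear costs in \cite{CS}
is obtained in the same two stages, the first of which consists there of an
expansion of the reward of threshold times along the ladder.

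We take the idea of telescoping along a ladder from these two papers, but start
the ladder at an \emph{arbitrary} stopping time $\tau$. This gives
$E_yZ_\tau\leq E_yR_\tau$ for a non-adapted sequence $(R_n)$, with equality for
the threshold time. On every path, $(R_n)$ is decreasing and stays constant up
to the threshold time, which finishes the proof. Thus the auxiliary problem,
the monotone case theorem, the excessive majorant and the geometric time all
disappear, and the strong Markov property is the only probabilistic tool. The
pathwise step is modelled on the comparison of running maxima in \cite{BF} and
\cite{CST}; Section \ref{sec:other} explains the relation.

The entire proof consists of Section \ref{sec:ladder} and Theorem
\ref{thm:main}. Sections \ref{sec:monotone} and \ref{sec:RW} add the other two
discrete time theorems of \cite{CI}.

\section{The ladder started at a stopping time}\label{sec:ladder}
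For $n\in\N_0$ let
\[n'=\inf\{m>n:Y_m>Y_n\},\qquad \infty'=\infty.\]
The \emph{ladder} $L(n)$ is the set of finite terms of the sequence
$n,n',n'',\dots$; in particular $L(\infty)=\emptyset$. A ladder cannot jump
over a first passage time: if $t\leq\infty$ is the first time $\geq n$ at which
$Y$ lies in a given half-line $[a,\infty)$ or $(a,\infty)$, then $n\leq m<t$
implies $m'\leq t$, and hence
\begin{equation}\label{eq:split}
L(n)=\{m\in L(n):m<t\}\cup L(t).
\end{equation}

The functions $\phi$ and $f$ in the next definition are those of \cite{CI}.

\begin{defn}
With $\tau_y=\inf\{n>0:Y_n>y\}$, let
\[\phi(y)=E_yZ_{\tau_y},\qquad q(y)=1-E_y\rho^{\tau_y},\]
and, if $q>0$ everywhere,
\[f=\frac{g-\phi}{q}.\]
\end{defn}

Under \eqref{eq:Opt}, $\phi$ is finite. The condition $q>0$ is automatic for
$\rho<1$, while for $\rho=1$ we have $q(y)=P_y(\tau_y=\infty)$.

\begin{proposition}\label{prop:sum}
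Assume \eqref{eq:Opt}. Let $\tau$ be any stopping time and put $\sigma_0=\tau$,
$\sigma_{k+1}=\sigma_k'$. Then
\[E_yZ_\tau=\sum_{k=0}^\infty E_y\rho^{\sigma_k}(g-\phi)(Y_{\sigma_k})
=\sum_{k=0}^\infty E_yf(Y_{\sigma_k})(\rho^{\sigma_k}-\rho^{\sigma_{k+1}}),\]
where $q>0$ is assumed for the second equality.
\end{proposition}

\begin{proof}
For each stopping time $\sigma$, the strong Markov property gives
\[E_y(Z_\sigma-Z_{\sigma'}|\A_\sigma)=\rho^\sigma(g-\phi)(Y_\sigma),\qquad
E_y(\rho^\sigma-\rho^{\sigma'}|\A_\sigma)=\rho^\sigma q(Y_\sigma).\]
Since $g-\phi=fq$, the $k$-th term of either series equals
$E_yZ_{\sigma_k}-E_yZ_{\sigma_{k+1}}$. (As $\rho^\sigma-\rho^{\sigma'}\geq0$,
the same conditioning with $|f|$ shows that the expectations in the second
series exist.) Finally, $\sigma_k\geq k$, so $E_yZ_{\sigma_k}\rightarrow0$ by
\eqref{eq:Opt} and dominated convergence.
\end{proof}

\section{Optimality of threshold times}\label{sec:main}
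Fix $b\in[-\infty,\infty)$ such that $g=0$ on $(-\infty,b]$, and let
\[\alpha^*=\inf\{z>b:\phi(z)\leq g(z)\}.\]
The choice $b=-\infty$ is always possible, and with it the following is
Theorem 5.1 of \cite{CI}. Finite values of $b$ will be used for random walks.

\begin{thm}\label{thm:main}
Let \eqref{eq:Opt} hold and, if $\rho=1$, let $P_y(\tau_y=\infty)>0$ for all
$y$. Suppose that
\begin{equation}\tag{M1}\label{eq:M1}
f\mbox{ is increasing on }[\alpha^*,\infty).
\end{equation}
\begin{enumerate}[(i)]
\item If $f(\alpha^*)\geq0$, then $\tau^*=\inf\{n\geq0:Y_n\geq\alpha^*\}$ is
optimal in \eqref{eq:OSP} for all $y$.
\item If $f(\alpha^*)\leq0$, then $\tau^*=\inf\{n\geq0:Y_n>\alpha^*\}$ is
optimal in \eqref{eq:OSP} for all $y$.
\end{enumerate}
If $\alpha^*$ is not a state, the two stopping times agree and are optimal.
\end{thm}

\begin{proof}
Let $I$ be the half-line defining $\tau^*$. By the definition of $\alpha^*$ and
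\eqref{eq:M1}, we have $f\leq0$ to the left of $\alpha^*$ and $f\geq0$ to the
right. So, writing $f^+=\max\{f,0\}$,
\[f^+\mbox{ is increasing},\qquad f^+=f\mbox{ on }I,\qquad
f^+=0\mbox{ outside }I.\]
Define
\[R_n=\sum_{m\in L(n)}f^+(Y_m)(\rho^m-\rho^{m'})\in[0,\infty],\qquad
R_\infty=0.\]
The ladder started at $\tau^*$ only visits states in $I$. Hence Proposition
\ref{prop:sum} gives, for all stopping times $\tau$,
\begin{equation}\label{eq:bound}
E_yZ_\tau\leq E_yR_\tau,\qquad E_yZ_{\tau^*}=E_yR_{\tau^*}.
\end{equation}

Now fix a path. By \eqref{eq:split} for the half-line $(Y_n,\infty)$, the ladder
$L(n+1)$ consists of $L(n')$ and of times $m<n'$. These times have
$Y_m\leq Y_n$, and their weights $\rho^m-\rho^{m'}$ telescope to at most
$\rho^n-\rho^{n'}$. Therefore
\begin{equation}\label{eq:decr}
R_{n+1}\leq f^+(Y_n)(\rho^n-\rho^{n'})+R_{n'}=R_n.
\end{equation}
By \eqref{eq:split} for the half-line $I$, the ladder $L(0)$ consists of
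$L(\tau^*)$ and of times $m<\tau^*$, at which $f^+(Y_m)=0$. Thus
$R_{\tau^*}=R_0\geq R_\tau$, and \eqref{eq:bound} yields
$E_yZ_\tau\leq E_yZ_{\tau^*}$.
\end{proof}

\begin{remark}
For $b=-\infty$ we also obtain $S^*=\{f\geq0\}$, so that $\alpha^*$ is the
boundary of the stopping set. Indeed, if $f(y)<0$, then
$V(y)\geq\phi(y)>g(y)$. If $f(y)\geq0$, then either $y>\alpha^*$, or
$y=\alpha^*$ and (i) applies, so stopping at once is optimal.
\end{remark}

\section{The threshold in the monotone case}\label{sec:monotone}
If $S^*$ is known in advance to be a half-line, a sign condition is enough to
locate it. This is Theorem 4.4 of \cite{CI}, stated here with their standing
assumption $a^*>b$. In this section only, we use the classical fact that under
\eqref{eq:Opt} the first entrance time into $S^*$ is optimal, see
\citet[Section 2.5]{S}. The condition $q>0$ is not required.

\begin{thm}
Let \eqref{eq:Opt} hold, and let $S^*$ be $[a^*,\infty)$ or $(a^*,\infty)$,
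where $a^*=\inf S^*>b$. Suppose that
\begin{equation}\tag{M}\label{eq:M}
b<x<z\mbox{ and }\phi(x)\leq g(x)\quad\mbox{imply}\quad\phi(z)\leq g(z).
\end{equation}
Then $S^*=\{y>b:\phi(y)\leq g(y)\}$. In particular $a^*=\alpha^*$, and
$a^*\in S^*$ if and only if $\phi(a^*)\leq g(a^*)$.
\end{thm}

\begin{proof}
For $y\in S^*$ we have $y>b$ and $\phi(y)\leq V(y)=g(y)$. Conversely, let $y>b$
and $\phi(y)\leq g(y)$, and let $\tau$ be the first entrance time into $S^*$.
Under $P_y$, we have $(g-\phi)(Y_m)\geq0$ for all $m\in L(0)$ by \eqref{eq:M},
and $L(\tau)\subseteq L(0)$ by \eqref{eq:split}. Proposition \ref{prop:sum},
applied to $\tau$ and to $0$, gives
\[V(y)=E_y\sum_{m\in L(\tau)}\rho^m(g-\phi)(Y_m)
\leq E_y\sum_{m\in L(0)}\rho^m(g-\phi)(Y_m)=g(y).\qedhere\]
\end{proof}

\section{Random Walks}\label{sec:RW}
Let $Y_n=y+S_n$, where $S_n=X_1+\dots+X_n$ has i.i.d.\ increments with
$P(X_1>0)>0$, and suppose that $\{g>0\}=(b,\infty)$. With
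$\tau_+=\inf\{n>0:S_n>0\}$,
\[\phi(y)=E\rho^{\tau_+}g(y+S_{\tau_+}),\qquad q(y)=1-E\rho^{\tau_+},\]
so $q$ is constant. We deduce Theorem 6.1 of \cite{CI}. The check of
\eqref{eq:M1} by factorizing $g-\phi$ is theirs and is included for
completeness. A treatment of log-concave rewards without \eqref{eq:Opt}, by
truncation and excessivity, is given in \cite{LY}.

\begin{thm}
Let \eqref{eq:Opt} hold, and let $g$ be increasing on $[\alpha^*,\infty)$ and
log-concave on $(\alpha^*,\infty)$. Then $q>0$, and the conclusions of Theorem
\ref{thm:main} hold.
\end{thm}

\begin{proof}
We have $\alpha^*<\infty$, since otherwise $g\leq\phi$ everywhere and
Proposition \ref{prop:sum} with $\tau=0$ would give $g=0$. If $q=0$, then
$\rho=1$ and $L(0)$ is a.s.\ infinite. For a starting point $y>\alpha^*$ we
would get $Z_m\geq g(y)>0$ for all $m\in L(0)$, contradicting \eqref{eq:Opt}.
So $q>0$.

For $\alpha^*<x<y$ and $s>0$, log-concavity gives
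\[g(y+s)g(x)\leq g(x+s)g(y).\]
If $\alpha^*$ is finite, this extends to $x=\alpha^*$, because
$g(\alpha^*)\leq g(x)$ and $g$ is continuous at $\alpha^*+s$. Inserting
$s=S_{\tau_+}$, we see that $\phi/g$ is decreasing on
$[\alpha^*,\infty)\cap(b,\infty)$. In particular $f\geq0$ on
$(\alpha^*,\infty)$. Now let $\alpha^*\leq x<y$. If $f(x)\leq0$, then
$f(x)\leq f(y)$. Otherwise $g(x)>\phi(x)\geq0$, and
\[qf(x)=g(x)\Big(1-\frac{\phi(x)}{g(x)}\Big)
\leq g(y)\Big(1-\frac{\phi(y)}{g(y)}\Big)=qf(y).\]
This is \eqref{eq:M1}.
\end{proof}

\section{Relation to maximum representations}\label{sec:other}
We return to the assumptions of Theorem \ref{thm:main}, whose proof shows that
$V(y)=E_yR_0$.

\subsection{The discounted problem}
Let $\rho<1$ and $M_n=\max_{j\leq n}Y_j$, and let $T$ be independent of $Y$ with
$P(T=n)=(1-\rho)\rho^n$, $n\in\N_0$. Writing
$\rho^m-\rho^{m'}=\sum_{m\leq l<m'}(1-\rho)\rho^l$, we find
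\[R_n=\sum_{l\geq n}(1-\rho)\rho^l\max_{n\leq j\leq l}f^+(Y_j).\]
In this case \eqref{eq:decr} amounts to the familiar fact that a maximum
decreases when its range shrinks, which underlies the level crossing principle
of \cite{BF} and the verification theorems of \cite{CST} and \cite{LZ}.
Furthermore,
\[V(y)=E_yf^+(M_T),\qquad g(y)=E_yf(M_T).\]
The second formula is Proposition \ref{prop:sum} for $\tau=0$. Sum and
expectation may be interchanged there, since the positive parts have total
expectation $V(y)<\infty$. In \citet[Subsection 7.7]{CI} it is shown that a
function representing $g$ in this way has to be $f$, while the existence of a
representation is left open. We see that it exists whenever their theorem
applies with $\rho<1$.

\subsection{An undiscounted example}
For $\rho=1$, the variable $R_0$ equals $f^+(\max_nY_n)$ if the path has a
largest value, and $0$ if it has none. It cannot be replaced by
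$\sup_nf^+(Y_n)$. To see this, consider the chain on $\N_0$ which is absorbed
in $0$ and moves from $k\geq1$ to $0$ with probability $p_k=2^{-k}$, and to
$k+1$ otherwise. Let
\[g(0)=0,\qquad g(k)=1-\prod_{j\geq k}(1-p_j),\quad k\geq1.\]
Condition \eqref{eq:Opt} holds, since $g$ is bounded and $g(k)\rightarrow0$. We
have $q(0)=1$ and $f(0)=0$. For $k\geq1$,
\[q(k)=p_k,\qquad g(k)-\phi(k)=g(k)-(1-p_k)g(k+1)=p_k,\]
so that $f(k)=1$. Theorem \ref{thm:main} applies and gives
\[V(k)=g(k)<1=E_k\sup_nf(Y_n),\qquad k\geq1.\]
So the theorem includes problems in which $f$ represents neither $g$ nor $V$ as
an expected supremum. The ladder sums $R_n$ cover these without any change in
the argument.

\end{document}
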